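\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bg}{\bar\gamma}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}~}{~~Q.E.D.\par\medskip}

\title{\bf Linear Relations between the Local and Nonlocal\\
Integrals of Motion for\\ the Deformed $W$-Algebra $W_{q,t}(\widehat{sl_N})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local and the nonlocal integrals of motion for $W_{q,t}(\widehat{sl_N})$ are known to commute. We prove that they are related by explicit linear formulae. For $0<{\rm Re}(s)<N$ the generating function of the nonlocal integrals is meromorphic and equals the sum of its polar parts. Each residue is a local integral times a reflected local integral. For ${\rm Re}(s)>N$ the nonlocal integrals are residues of a generating function of the local ones. The formulae hold for every highest weight, and their coefficients do not depend on it.
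\end{abstract}

\section{Introduction}

Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW1,FKSW2} introduced two kinds of operators on the Fock spaces of the deformed $W$-algebra, depending on three parameters $x,r,s$. The local integrals of motion $\mathcal I_n,\mathcal I_n^*$ are $n$-fold integrals of the basic $W$-current. The nonlocal ones $\mathcal G_m,\mathcal G_m^*$ are $Nm$-fold integrals of screening currents. Kojima and Shiraishi \cite{KS} proved that each family is commutative and that the local integrals commute with the nonlocal ones. Here we compute one kind from the other.

The question comes from conformal field theory. In the work of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} the two kinds appear in the expansions of a single function at zero and at infinity. After deformation they come from two different functions: Feigin, Jimbo and Mukhin \cite{FJM1} identified them with the Taylor coefficients of transfer matrices for the quantum toroidal algebras $\mathfrak{gl}_1$ and $\mathfrak{gl}_N$. In \cite{FJM2} these authors extended the commutativity to the pairs $(\mathfrak{gl}_m,\mathfrak{gl}_n)$, and posed the problem of finding and proving a relation like that of \cite{BLZ}. Commutativity has recently been proved in type $D$ as well \cite{JK}. We know of no formula in the literature which relates the two kinds.

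We solve this problem for the operators of \cite{KS}. Let $0<x<1$ and ${\rm Re}(r)>0$, and set
\begin{equation}\label{par}
q=x^{2r},\quad t=x^{2r-2},\quad \hbar=x^2,\quad \gamma=x^{2s/N},\quad \bg=\hbar/\gamma,\quad p=\gamma^N,\quad \bar p=\bg^N .
\end{equation}
Let $I_n$ and $G_m(w)$ be $\mathcal I_n^*$ and $\mathcal G_m$ in the normalization of Section 2; the variable $w$ labels the theta function in the integrand of $\mathcal G_m$. Let $\bar I_n$ be the image of $I_n$ under the reflection of the affine Dynkin diagram, and $d$ the degree operator. For $0<{\rm Re}(s)<N$, apart from an explicit countable set of $s$, we prove the convergent expansion
\[
G_m(w)=\frac{t^d}{(p;p)_\infty(\bar p;\bar p)_\infty}\sum_{n,\bar n\ge0}
\bg^{\,mn}\gamma^{m\bar n}q^{\bar n}\,\vartheta_{n-\bar n}(w)\,\bar I_{\bar n}I_n ,
\]
where the $\vartheta_\nu$ are scalar theta functions. So the series $\sum_mG_m(w)v^m$ has the nonlocal integrals as Taylor coefficients and the local ones among its residues. For ${\rm Re}(s)>N$ we prove a formula in the opposite direction. Together the two formulae imply $[I_m,I_n]=[I_m,G_n]=[G_m,G_n]=0$, without the theta identities used in \cite{KS}. Replacing $r$ by $1-r$ gives the same results for $\mathcal I_n$ and $\mathcal G^*_m$ when ${\rm Re}(r)<1$.

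The shape of these formulae was suggested by the giant graviton expansions of superconformal indices \cite{AFIM1,AFIM2,GL}. For $N=1$ the vacuum eigenvalue of $G_m$ is, up to a theta function, the deformed Schur index, which Hatsuda \cite{Ha} evaluated by Macdonald polynomials. Huang \cite{Hu} proved the single-sum expansion of the $U(m)$ index as an identity of formal series, and Wilson line insertions are studied in \cite{W}. Those are scalar statements, whereas ours are analytic identities of operators on the whole Fock space. We write $G_m$ as a trace of Noumi--Sano operators \cite{NS} over Macdonald polynomials in $m$ variables. We then sum over $m$, as in Brion's formula for a simplex \cite{Br}, and evaluate each residue as a Gaussian trace.

Section 2 contains the definitions and Section 3 the main results. In Section 4 we derive the trace formulae. Sections 5 and 6 treat the regimes $0<{\rm Re}(s)<N$ and ${\rm Re}(s)>N$. The Appendix compares our normalization with that of \cite{KS}.

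Some cases are left open. We give no explicit formula on the line ${\rm Re}(s)=N$. We do not treat $\mathcal G_m$ for ${\rm Re}(r)<0$ or $\mathcal G_m^*$ for ${\rm Re}(r)>1$, where the contours of \cite{KS} are not tori, nor the general pair $(\mathfrak{gl}_m,\mathfrak{gl}_n)$.

\section{The Deformed $W$-Algebra and its Integrals of Motion}

We write the integrals of motion in normal-ordered form, which makes sense for all $N\ge1$. We keep the notation (\ref{par}) and assume ${\rm Re}(r)>0$, ${\rm Re}(s)>0$. The regime $0<{\rm Re}(s)<N$ means $|\gamma|,|\bg|<1$, and ${\rm Re}(s)>N$ means $|\gamma|<\hbar$. Continuation in $s$ means continuation in $\gamma$, with $q$ and $\hbar$ fixed. We call $s$ {\it non-resonant} if $p^l\notin\hbar^{\Z}$ for all $l\ge1$. Equivalently, $\gamma$ and $\bg$ are multiplicatively independent. For real $s$ this says that $s$ is irrational.

From now on $(z;q)=\prod_{k\ge0}(1-q^kz)$ and $\theta(z)=(z;q)(q/z;q)$. We use the plethystic notation
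\[
\Exp[f]=\exp\Big(\sum_{k\ge1}f_k/k\Big).
\]
Here $f_k$ is obtained from $f$ by raising each parameter and each variable to the $k$-th power, and replacing each sequence (such as $a_\pm$ or $X$ below) by its $k$-th term. For instance $\Exp[z/(1-q)]=1/(z;q)$. For an alphabet $Z=z_1+\dots+z_n$ we put $Z^\vee=\sum_a z_a^{-1}$.

Vectors are indexed by $j\in\Z/N\Z$, with $A\cdot B=\sum_jA^jB^j$. The shift matrix $(\sigma A)^j=A^{j+1}$ is not affected by $f\mapsto f_k$. Set
\begin{equation}\label{Om}
\Omega=\frac{1-\sigma/\bg}{1-\gamma\sigma}=1+(1-\hbar^{-1})\frac{\gamma\sigma}{1-\gamma\sigma},\qquad
\bar\Omega=\frac{1-\sigma^{-1}/\gamma}{1-\bg\sigma^{-1}}=\hbar^{-1}\Omega^{-1}.
\end{equation}
The matrix $\bar\Omega$ is used only when $|\bg|\ne1$.

\subsection{Free Field Realization}

The oscillators $a^j_k$ $(k\neq0)$ have the nonzero commutators
\begin{equation}\label{ccr}
[a^i_k,a^j_{-k}]=k\Big(\hbar\,\frac{1-t}{1-q}\,\Omega_{ij}\Big)_k\qquad(k>0).
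\end{equation}
They act on the Fock space $\mathcal F=\C[a^j_{-k}]$, which is graded by $\deg a^j_{-k}=k$. The degree operator is $d$. The highest weight is given by arbitrary numbers $\omega_1,\dots,\omega_N$ with $\prod_j\omega_j=1$. Let $a_\pm$ be the sequences $(a_{\pm k})_{k\ge1}$, and set
\[
X=-(1-\sigma/\gamma)a_-,\quad Y=(1-\gamma\sigma)a_+,\quad
\bar a_-=-\bg\,\bar\Omega^Ta_-,\quad \bar a_+=-\gamma\,\bar\Omega a_+ .
\]
The terms of the basic $W$-current and the oscillator parts of the screening currents are
\[
\Lambda_j(z)=\omega_j:\!\Exp\big[-(1-q)(a^j_-z+a^j_+/qz)\big]\!:,\qquad
F_j(z)=\,:\!\Exp[X^jz+Y^j/z]\!: .
\]

The {\it symbol} of a normal-ordered operator is the corresponding power series in commuting variables $a_\pm$, or equivalently in $X,Y$. Each matrix element involves finitely many coefficients of the symbol. By (\ref{Om}) and (\ref{ccr}), the symbol of $t^d$ is
\begin{equation}\label{td}
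\Exp[-(1-q)\,a_-\cdot\bar\Omega a_+].
\end{equation}

\subsection{Local Integrals of Motion}

For a function $f$ of an alphabet we write
\[
\int d\mu_y(Z)f(Z)=\sum_{n\ge0}\frac{(-y)^n}{n!}\oint\det\Big(\frac1{1-qz_a/z_b}\Big)_{a,b=1}^n f(z_1+\dots+z_n)\prod_{a=1}^n\frac{dz_a}{2\pi iz_a},
\]
with all $z_a$ on one circle. The determinant equals $q^{\binom n2}\prod_{a\ne b}(1-z_a/z_b)\big/\prod_{a,b}(1-qz_a/z_b)$. We have $\int d\mu_y=(y;q)$.

\begin{df}
For $|\gamma|<\hbar$ the local integrals of motion $I_n$ are given by the following integral over unit circles:
\begin{equation}\label{T}
T(y)=\sum_{n\ge0}(-y)^nI_n=\int\prod_jd\mu_{y\omega_j}(Z^j)
:\!\Exp\Big[-(1-q)\big(Z^\vee\cdot(\Omega-1)Z+a_-\cdot Z+q^{-1}a_+\cdot Z^\vee\big)\Big]\!: .
\end{equation}
The series $\bar T(y)=\sum_n(-y)^n\bar I_n$ is given by the same formula with $\omega_j^{-1},\bar\Omega,\bar a_\pm$ in place of $\omega_j,\Omega,a_\pm$. Its scalar integrals converge for $|\bg|<\hbar$. Elsewhere $I_n$ and $\bar I_n$ are defined by analytic continuation.
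\end{df}

We shall see in Proposition \ref{cont} that $I_n$ is meromorphic for ${\rm Re}(s)>0$ and regular at non-resonant $s$. The same then holds for $\bar I_n$ in $0<{\rm Re}(s)<N$.

\subsection{Nonlocal Integrals of Motion}

For $z,z'\in(\C^\times)^m$ put
\[
\mathcal K(z,z';w)=\frac{(q;q)^m}{m!}\,
\frac{\prod_{a,b}(\hbar z_a/z_b;q)\prod_{a\ne b}(z'_a/z'_b;q)}{\prod_{a,b}(\gamma z'_b/z_a;q)(\bg z_a/z'_b;q)}\;
\theta\Big(w\frac{z'_1\cdots z'_m}{z_1\cdots z_m}\Big).
\]

\begin{df}
For $0<{\rm Re}(s)<N$ and $m\ge0$ the nonlocal integrals of motion $G_{m,\nu}$ are given by the following integral over unit circles, where $z^{(0)}=z^{(N)}$:
\[
G_m(w)=\sum_{\nu\in\Z}(-w)^\nu G_{m,\nu}
=\oint\prod_{j=1}^N\mathcal K(z^{(j-1)},z^{(j)};w\omega_j):\!\prod_{j,a}F_j(z^{(j)}_a)\!:\prod_{j,a}\frac{dz_a^{(j)}}{2\pi iz_a^{(j)}} .
\]
We put $G_m=0$ for $m<0$.
\end{df}

The relation $\theta(qz)=-z^{-1}\theta(z)$ gives
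\begin{equation}\label{per}
G_{m,\nu+N}=q^\nu G_{m,\nu}.
\end{equation}
The operators $I_n$ and $G_m(w)$ are scalar multiples of $\mathcal I_n^*$ and $\mathcal G_m$; see the Appendix.

The {\it reflection} is the substitution $\gamma\leftrightarrow\bg$, $a^j_\pm\leftrightarrow\bar a_\pm^{1-j}$, $\omega_j\mapsto\omega_{1-j}^{-1}$. It preserves (\ref{ccr}) and sends $F_j$ to $F_{-j}$. Hence it sends $G_m(w)$ to $G_m(q/w)$. It exchanges $I_n$ and $\bar I_n$.

\section{Relations between the Integrals of Motion}

The two theorems of this section are our {\bf Main Results}. Analytic statements refer to matrix elements, and the highest weight is arbitrary. For $\nu\in\Z$ set
\[
\mathbf G_\nu(v)=\sum_{m\ge0}G_{m,\nu}v^m,\qquad
\mathbf I_\nu(v)=\sum_{L\ge0}q^{-L\nu-N\binom L2}I_{\nu+NL}\,v^L ,
\]
where $I_n=0$ for $n<0$, and
\[
\vartheta_\nu(w)=\sum_{k\in\Z}(-w)^{\nu+Nk}q^{k\nu+Nk(k-1)/2}.
\]

\begin{thm}\label{A}
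Let $0<{\rm Re}(s)<N$.

{\rm(i)} The series $\mathbf G_\nu(v)$ extends meromorphically to $\C$. Its poles lie among the points $\bg^{-n}\gamma^{-\bar n}$ with $n,\bar n\ge0$ and $n-\bar n\equiv\nu\bmod N$. On a sequence of circles $|v|=R\to\infty$ it is $O(\exp(-c_0\log^2R))$, with $c_0>0$.

{\rm(ii)} If $s$ is non-resonant, the poles are at most simple, and
\begin{equation}\label{resA}
\lim_{v\to\bg^{-n}\gamma^{-\bar n}}(1-\bg^n\gamma^{\bar n}v)\,\mathbf G_{n-\bar n}(v)
=\frac{q^{\bar n}\,t^d\,\bar I_{\bar n}I_n}{(p;p)(\bar p;\bar p)} .
\end{equation}

{\rm(iii)} If $s$ is non-resonant, then for every $m\in\Z$
\begin{equation}\label{exp}
G_m(w)=\frac{t^d}{(p;p)(\bar p;\bar p)}\sum_{n,\bar n\ge0}\bg^{\,mn}\gamma^{m\bar n}q^{\bar n}\,\vartheta_{n-\bar n}(w)\,\bar I_{\bar n}I_n .
\end{equation}
For each power of $w$, the series means the limit of its partial sums over $|\bg^n\gamma^{\bar n}|>1/R$, with $R$ as in {\rm(i)}.
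\end{thm}

\noindent{\bf Example.} For non-resonant $s$ with $1<{\rm Re}(s)<N$, the poles nearest to the origin give
\[
\lim_{m\to\infty}G_{m,0}=\frac{t^d}{(p;p)(\bar p;\bar p)},\qquad
\lim_{m\to\infty}\bg^{-m}G_{m,1}=\frac{t^d\,I_1}{(p;p)(\bar p;\bar p)} .
\]
Here $I_1$ is a multiple of the zero mode of the basic $W$-current.

\begin{thm}\label{B}
The operators $G_{m,\nu}$ continue meromorphically to ${\rm Re}(s)>0$. Let ${\rm Re}(s)>N$. Then $\mathbf I_\nu(v)$ extends meromorphically to $\C$, with poles among the points $\bar p^{\,m}q^{-k}$ $(m,k\ge0)$. If $\bar p^{\,l}q^k\ne1$ for $1\le l\le m$ and $k\ge1$, then
\begin{equation}\label{resB}
\lim_{v\to\bar p^{\,m}}(1-\bar p^{-m}v)\,\mathbf I_\nu(v)=\frac{(p;p)}{(\bar p^{-1};\bar p^{-1})}\,\bg^{-m\nu}\,t^{-d}\,G_{m,\nu}.
\end{equation}
\end{thm}

\begin{cor}\label{Cor}
Fix $x$, $r$, the highest weight and a graded piece of $\mathcal F$. Let $\mathfrak I$ and $\mathfrak G$ be the linear spans of the restrictions of the $I_n$ and of the $G_{m,\nu}$ to this piece.

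{\rm(i)} In Theorem \ref{A}(ii), $\mathfrak G$ is spanned by the products $\bar I_{\bar n}I_n$, and so $\mathfrak I\subset\mathfrak G$. If the hypothesis of Theorem \ref{B} holds for all $m$, then $\mathfrak G\subset\mathfrak I$.

{\rm(ii)} For all but countably many $s$ with ${\rm Re}(s)>0$ we have $\mathfrak I=\mathfrak G$, and this linear span is a commutative algebra.
\end{cor}

\section{Trace Formulae}

We now express both kinds of integrals as traces. The condition $\prod_j\omega_j=1$ is not used in this section.

\subsection{Macdonald Polynomials}

Let $\cR_m$ be the space of symmetric Laurent polynomials in $m$ variables. It has the basis $P_\lambda=P_\lambda(z;q,\hbar)$, where $\lambda_1\ge\dots\ge\lambda_m$ are integers. We write $\lambda=(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$ with partitions $\alpha,\beta$, and denote their conjugates by $\alpha',\beta'$.

Let $\mathsf e_k$ be the elementary symmetric functions. The Pieri rule \cite[VI.6]{M} states
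\begin{equation}\label{pieri}
\mathsf e_k(z)P_\lambda=\sum_{|I|=k}P_{\lambda+1_I}\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\psi(\lambda_i-\lambda_j,j-i),\qquad
\psi(\delta,l)=\frac{(1-q^\delta\hbar^{l-1})(1-q^{\delta-1}\hbar^{l+1})}{(1-q^\delta\hbar^l)(1-q^{\delta-1}\hbar^l)} .
\end{equation}
The sum is over those $I$ for which $\lambda+1_I$ is weakly decreasing, so only $\delta\ge1$ occurs. Multiplication by $\mathsf e_k(z^{-1})$ lowers parts by the mirror rule, because $P_\lambda(z^{-1})=P_{(-\lambda_m,\dots,-\lambda_1)}(z)$.

Let $B(w)$ be the integral operator with kernel $\mathcal K(z,z';w)$. We set
\[
y=\bg^{\,m}w,\qquad \bar y=q\gamma^m/w,\qquad \varphi_i(u)=\frac{(q\hbar^iu;q)}{(q\hbar^{i-1}u;q)} .
\]

\begin{prop}\label{eig}
We have $B(w)P_\lambda=\kappa_\lambda P_\lambda$, where
\begin{align}
\kappa_\lambda&=\bg^{\,|\alpha|-|\beta|}\,\theta(y)\prod_{i=1}^m\varphi_i(q^{\lambda_{m+1-i}}/y)\label{row}\\
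&=\bg^{|\alpha|}\gamma^{|\beta|}\prod_{c\ge1}(1-\bar yq^{c-1}\hbar^{-\alpha'_c})(1-yq^{c-1}\hbar^{-\beta'_c})=:\kappa_{\alpha\beta}(y,\bar y).\label{col}
\end{align}
\end{prop}

\begin{pf}
Put $z'=\bg\xi$ and $\Delta(\xi)=\prod_{a<b}(\xi_a-\xi_b)$. The part of the kernel which depends on $\xi$ is
\[
\Delta(\xi)\prod_{a,b}\frac{(q\xi_b/z_a;q)}{(\hbar\xi_b/z_a;q)}\times
\frac{\theta(y\xi_1\cdots\xi_m/z_1\cdots z_m)\prod_{a<b}\xi_a^{-1}\theta(\xi_a/\xi_b)}{\prod_{a,b}\theta(z_a/\xi_b)} .
\]
The last fraction is multiplied by $q/y$ when one $\xi_b$ is multiplied by $q$. So for large $|y|$ we may shrink the contours to $0$. The nonzero residues lie at the permutations of $(q^{\nu_1}z_1,\dots,q^{\nu_m}z_m)$ with $\nu_a\ge0$. Their sum gives $B(w)f=\theta(y)H(q/y)[f(\bg z)]$, where
\[
H(u)f=\sum_{\nu\in\Z_{\ge0}^m}u^{|\nu|}\frac{\Delta(q^\nu z)}{\Delta(z)}\prod_{a,b}\prod_{k=0}^{\nu_a-1}\frac{1-q^k\hbar z_a/z_b}{1-q^{k+1}z_a/z_b}\;f(q^\nu z).
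\]
Noumi and Sano \cite[Section 5]{NS} proved that $H(u)$ acts on $P_\lambda$ by
\[
\prod_{i=1}^m\frac{(u\hbar^{m-i+1}q^{\lambda_i};q)}{(u\hbar^{m-i}q^{\lambda_i};q)} .
\]
They state this for partitions, and multiplication by powers of $z_1\cdots z_m$ extends it to all $\lambda$. This gives (\ref{row}). The factors of (\ref{row}) with a given power of $q$ telescope in $i$, which gives (\ref{col}). Both $B(w)P_\lambda$ and (\ref{col}) are holomorphic in $w\ne0$, so the restriction on $|y|$ can be dropped.
\end{pf}

See \cite{RR} for a related link between integral operators and Noumi--Sano operators. For other values of $\gamma\neq0$ we define $B(w)$ by (\ref{col}).

Let $\mathsf p_k$ $(k\ne0)$ be the power sums and $\mathsf p_\pm=(\mathsf p_{\pm k})_{k\ge1}$. Put $E(U,V)=\Exp[U\mathsf p_++V\mathsf p_-]$, and let $\Phi_j$ be multiplication by $E(X^j,Y^j)$.

\begin{prop}\label{trG}
For $0<{\rm Re}(s)<N$ the symbol of $G_m(w)$ is
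\begin{equation}\label{trace}
\Tr_{\cR_m}\big(B(w\omega_1)\Phi_1\cdots B(w\omega_N)\Phi_N\big),
\end{equation}
where the trace is the sum of the diagonal entries in the basis $P_\lambda$.
\end{prop}

\begin{pf}
Let $0<q<1$. The $P_\lambda$ form an orthogonal basis of the symmetric $L^2$-functions on the torus, for the weight $\prod_{a\ne b}(z_a/z_b;q)/(\hbar z_a/z_b;q)$ \cite[VI.9]{M}. Relative to this weight, each coefficient of the operator in (\ref{trace}) has a kernel holomorphic near the torus. Its trace is therefore the integral of the kernel over the diagonal, and this is the definition of $G_m(w)$. The sum converges locally uniformly in $|q|<1$ by the estimates of Section \ref{mer}, so the identity extends to complex $q$.
\end{pf}

\subsection{Infinitely Many Variables}

Let $\cR=\C[\mathsf p_k\mid k\ne0]$ be the free polynomial ring, $\cR^-=\C[\mathsf p_k\mid k<0]$, and ${\rm ev}_m:\cR\to\cR_m$ the evaluation. Give $\mathsf p_k$ the weight $|k|$. Let $D$ be the weight operator and $\cR^{\le L}$ the part of weight at most $L$. We define an operator $\bB(y,\bar y)$ on $\cR$ by
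\begin{align}
\bB(y,\bar y)E(U,V)=\int d\mu_y(Z)\,d\mu_{\bar y}(\bar Z)\,&\Exp[(1-q)Q]\notag\\
&\times E\big(\bg(U+(1-\hbar^{-1})\bar Z),\ \gamma(V+(1-\hbar^{-1})Z)\big),\label{BB}
\end{align}
\begin{equation}\label{Q}
Q=(U+\bar Z)(V+Z)-q^{-1}\bar ZZ-U\bar Z^\vee-VZ^\vee .
\end{equation}
Here every $\Exp$ is expanded as a power series and integrated term by term. The measures kill homogeneous terms of nonzero degree. Hence $\bB$ preserves each $\cR^{\le L}$. Its entries are entire in $y,\bar y$ by Hadamard's inequality. This is a two-sided version of the free field form of the Macdonald operators \cite{FHHSY}.

\begin{prop}\label{ev}
We have ${\rm ev}_m\circ\bB(\bg^{\,m}w,q\gamma^m/w)=B(w)\circ{\rm ev}_m$.
\end{prop}

\begin{pf}
It is enough to apply both sides to $E(-\bar\xi,-\xi)$, where $\xi$ and $\bar\xi$ are alphabets of $L$ and $\bar L$ small generic numbers. Put $A_I(\xi)=q^{\binom{|I|}2}\prod_{a\in I,\,b\notin I}\frac{\xi_a-q\xi_b}{\xi_a-\xi_b}$. If the contours enclose $\xi$ and $f$ is holomorphic inside them, then (compare \cite[Section 2.2]{BC})
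\begin{equation}\label{resf}
\int d\mu_y(Z)\Exp[(1-q)\xi Z^\vee]f(Z)=(q^Ly;q)\sum_I(-y)^{|I|}A_I(\xi)f(\xi_I).
\end{equation}
To see this, shrink all contours together. After a residue at $\xi_b$ is taken, the Vandermonde factor removes the pole at $\xi_b$ for the other variables. The new pole at $q\xi_b$ is cancelled by a zero of the exponential. The variables which reach $0$ contribute $\int d\mu_{q^Ly}=(q^Ly;q)$.

By (\ref{resf}), $\bB E(-\bar\xi,-\xi)$ equals
\begin{align}
(q^Ly;q)(q^{\bar L}\bar y;q)&\sum_{I,\bar I}(-y)^{|I|}(-\bar y)^{|\bar I|}A_I(\xi)A_{\bar I}(\bar\xi)
\prod_{\substack{a\in I\\ b\in\bar I}}\frac{1-\xi_a\bar\xi_b/q}{1-\xi_a\bar\xi_b}
\prod_{\substack{a\notin I\\ b\notin\bar I}}\frac{1-q\xi_a\bar\xi_b}{1-\xi_a\bar\xi_b}\notag\\
&\times E\big(-\bg\bar\xi_{\bar I^c}-\gamma^{-1}\bar\xi_{\bar I},\ -\gamma\xi_{I^c}-\bg^{-1}\xi_I\big).\label{finite}
\end{align}
First let $L=0$. We use two facts from \cite[VI.3--5]{M}. The dual Cauchy identity is
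\[
\prod_{a,b}(1-\bar\xi_bz_a)=\sum_\alpha(-1)^{|\alpha|}P_\alpha(z;q,\hbar)P_{\alpha'}(\bar\xi;\hbar,q).
\]
Let $T_{\bar I}$ divide the variables $\bar\xi_{\bar I}$ by $\hbar$. Then the Macdonald operator $\sum_{\bar I}(-\bar y)^{|\bar I|}A_{\bar I}(\bar\xi)T_{\bar I}$ acts on $P_{\alpha'}(\bar\xi;\hbar,q)=P_{\alpha'}(\bar\xi;\hbar^{-1},q^{-1})$ by $\prod_{c\le\bar L}(1-\bar yq^{c-1}\hbar^{-\alpha'_c})$. Comparison with (\ref{col}) proves the case $L=0$.

For general $L$ we write
\[
\prod_{a}(1-\xi_b/z_a)=(-\xi_b)^m\,\mathsf e_m^{-1}\prod_a(1-z_a/\xi_b),\qquad
B(w)\,\mathsf e_m^{-L}=(-w)^Lq^{\binom L2}\mathsf e_m^{-L}B(q^Lw),
\]
and apply the case $L=0$ to the alphabet $\bar\xi+\xi^\vee$. Its subset $\bar I\sqcup I^c$ gives the term $(I,\bar I)$ of (\ref{finite}).
\end{pf}

Next we construct Macdonald analogues of the Jack--Laurent functions of \cite{SV}.

\begin{prop}\label{basis}
There are elements $\bP_{\alpha\beta}(\tau)$ with the following properties. Those with $|\alpha|+|\beta|\le L$ form a basis of $\cR^{\le L}[[\tau]]$. They satisfy the Pieri rules with $\hbar^m$ replaced by $\tau$. For $\tau=y\bar y/q$ we have $\bB(y,\bar y)\bP_{\alpha\beta}=\kappa_{\alpha\beta}(y,\bar y)\bP_{\alpha\beta}$.
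\end{prop}

\begin{pf}
In (\ref{pieri}) the product over the zero parts telescopes. So for fixed $\alpha,\beta$ and large $m$, the Pieri coefficients are rational functions of $\tau=\hbar^m$, regular at $0$.

Expand the products $\mathsf e_\mu(z)\mathsf e_\nu(z^{-1})$ with $|\mu|+|\nu|\le L$ in the $P_\lambda$. The resulting matrix is block triangular with respect to $|\alpha|+|\beta|$. Its diagonal blocks are products of the usual unitriangular matrices for $\alpha$ and for $\beta$, and do not depend on $\tau$. Hence it is invertible near $\tau=0$.

The inverse defines $\bP_{\alpha\beta}(\tau)$, holomorphic near $0$. For large $m$ the map ${\rm ev}_m$ is injective on $\cR^{\le L}$ and sends $\bP_{\alpha\beta}(\hbar^m)$ to $P_\lambda$. By Propositions \ref{eig} and \ref{ev}, the asserted identities hold for $\tau=\hbar^m$, that is, on the curves $y\bar y=q\hbar^m$. Therefore they hold identically.
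\end{pf}

The $\bP_{\emptyset\beta}$ are the ordinary Macdonald functions in $\cR^-$. Define a projection $\varpi:\cR\to\cR^-$ by
\[
\varpi E(U,V)=\Exp\Big[\frac{1-q}{1-\hbar}UV\Big]E(0,V).
\]
It kills $\bP_{\alpha\beta}(0)$ for $\alpha\ne\emptyset$. Indeed, put $\hat E(U,V)=\Exp[-\frac{1-q}{1-\hbar}UV]E(U,V)$. Then $\bB(0,0)\hat E(U,V)=\hat E(\bg U,\gamma V)$ and $\varpi\hat E(U,V)=E(0,V)$. The eigenvalue $\bg^{|\alpha|}\gamma^{|\beta|}$ and the degree $|\alpha|-|\beta|$ together determine $|\alpha|$. So $\bP_{\alpha\beta}(0)$ is a combination of coefficients of $\hat E$ of weight $|\alpha|$ in $U$.

In $\Phi_j$ we always apply the lowering factors $\mathsf e_k(z^{-1})$ first. Then $\varpi\Phi_j$ acts on $\cR^-$ by the Pieri rules for $m=\infty$, with all moves that create a positive part discarded.

\subsection{Gaussian Traces}

Let $\varepsilon$ be a formal variable, and let $\sigma_\varepsilon$ be $\sigma$ with its $(N,1)$ entry replaced by $\varepsilon$.

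\begin{prop}\label{gauss}
{\rm(i)} In the monomial basis of $\cR$,
\begin{equation}\label{two}
\Tr\Big(\varepsilon^D\prod_{j=1}^N\bB(y\omega_j,\bar y/\omega_j)\Phi_j\Big)
=\frac{\int\prod_jd\mu_{y\omega_j}(Z^j)\,d\mu_{\bar y/\omega_j}(\bar Z^j)\,\Exp[(1-q)Q]}{(\varepsilon p;\varepsilon p)(\varepsilon\bar p;\varepsilon\bar p)} .
\end{equation}
Here $Q$ is (\ref{Q}) with scalar products, and
\[
U=\frac{X+\bg(1-\hbar^{-1})\sigma_\varepsilon\bar Z}{1-\bg\sigma_\varepsilon},\qquad
V=\frac{Y+\gamma(1-\hbar^{-1})\sigma_\varepsilon Z}{1-\gamma\sigma_\varepsilon}.
\]
{\rm(ii)} Let $|\gamma|<\hbar$, and let $T^\sharp(y)$ be the symbol of $T(y)$ with $a_-$ replaced by $ta_-$. Then
\begin{equation}\label{one}
\Tr_{\cR^-}\prod_{j=1}^N\bB(y\omega_j,0)\varpi\Phi_j=\frac1{(p;p)}\Exp\Big[\frac{1-q}{1-\hbar}X\cdot(1-\gamma\sigma)^{-1}Y\Big]T^\sharp(y).
\end{equation}
For $y=0$ this holds whenever $|\gamma|<1$.
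\end{prop}

\begin{pf}
Suppose that an operator sends $E(A)$ to $c(A)E(\phi(A))$, where $A=(U,V)$ and $\phi$ is affine with diagonal linear part $\phi'$. Its trace is $c(A_*)/\det(1-\phi')$, where $A_*$ is the fixed point of $\phi$. For one variable, $c=A^k$ and $\phi=aA+b$, this is the identity $\sum_n\binom nka^{n-k}b^k=b^k/(1-a)^{k+1}$, and the general case follows from it.

We apply this under the integral signs. By (\ref{BB}), the argument $V^j$ on which the $j$-th factor $\bB$ acts satisfies, at the fixed point,
\[
V=Y+\gamma\sigma_\varepsilon\big(V+(1-\hbar^{-1})Z\big).
\]
The same holds for $U$, with $X,\bg,\bar Z$. Each monomial in $\varepsilon,y,\bar y,X,Y$ receives finitely many contributions, because a term must have degree zero in every $Z^j$ and $\bar Z^j$. This proves (i).

In (ii), with $\varepsilon^D$ inserted, the same computation gives the exponent $(1-q)\big(\frac{X\cdot V}{1-\hbar}-V\cdot Z^\vee\big)$. The resulting integral over unit circles is holomorphic for $|\varepsilon|\le1$, so we may put $\varepsilon=1$. Then $V=a_++(\Omega-1)Z$ and $X\cdot(\Omega-1)Z=(1-\hbar^{-1})a_-\cdot Z$. The substitution $Z\to qZ$ gives (\ref{one}). For $y=0$ there is no integral, and $|\gamma|<1$ suffices.
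\end{pf}

We describe the coefficients of (\ref{two}). After the rescaling $Z^j\to\gamma^{-j}Z^j$, the part of the integrand which pairs $Z^\vee$ with $Z$ becomes
\begin{equation}\label{dens}
\Exp\Big[-\frac{(1-q)(1-\hbar^{-1})}{1-\rho}\Big(\sum_{i<j}(Z^i)^\vee Z^j+\rho\sum_{i\ge j}(Z^i)^\vee Z^j\Big)\Big],\qquad\rho=\varepsilon p .
\end{equation}
Fix the sizes of the alphabets. A {\it basic integral} $\mathsf g(\rho)$ is the integral of (\ref{dens}) times a monomial in the power sums of the $Z^j$ and $(Z^j)^\vee$. It converges on nested circles for small $\rho$. It does not depend on $\gamma$, nor on the empty alphabets.

The alphabets $\bar Z^j$ give the same integrals, with $\rho=\varepsilon\bar p$. Every other term of $Q$ contains $X$ or $Y$, or has degree $(1,1)$ in $(Z,\bar Z)$. So only finitely many products of these terms contribute to a given monomial in $X,Y$. Thus each coefficient of the numerator of (\ref{two}) is a finite sum of products $\mathsf g(\varepsilon p)\bar{\mathsf g}(\varepsilon\bar p)$ of basic integrals, with coefficients rational in $\varepsilon$. The denominators are products of factors $1-(\varepsilon p)^k$ and $1-(\varepsilon\bar p)^k$.

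\section{Proof of Theorem \ref{A}}

We fix a monomial in $X,Y$. Its coefficient in (\ref{trace}) is a linear combination of traces of operators
\begin{equation}\label{word}
B(w\omega_1)f_1\cdots B(w\omega_N)f_N ,
\end{equation}
where each $f_j$ is a product of functions $\mathsf e_k(z^{\pm1})$. Let $d_0$ be the sum of all their indices $k$.

\subsection{Meromorphic Continuation}\label{mer}

We describe $\lambda$ by the multiplicities $g_c=\#\{i\mid\lambda_i=c\}$, $c\in\Z$. A term of the Pieri rule is specified by saying, for each $c$, how many parts equal to $c$ move. A diagonal entry of (\ref{word}) is a sum over closed sequences $\Gamma$ of such moves, which we call loops. A loop can be performed on $\lambda$ exactly when $g\ge h$, for a multiplicity vector $h=h(\Gamma)$ with $|h|=\sum_ch_c\le d_0$. The number of loops with a given $h$ is bounded.

Put $g=h+g^\circ$ and $\zeta_c=\hbar^{g_c^\circ}$. Choose $K>1$ with $\theta_0=K\max(|q|,\hbar)<1$. Let $\mathcal W$ be the Banach algebra of power series $\sum_ef_e\prod_c\zeta_c^{e_c}$ with the norm $\sum_e|f_e|K^{|e|}$.

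{\it The Pieri coefficients.} Consider one moving part, and the $l$ unmoved parts at distance $\delta\ge1$ from it in the direction of its move. Let $k$ be the number of parts in between. Their factors in (\ref{pieri}) telescope to
\[
\frac{(1-q^\delta\hbar^k)(1-q^{\delta-1}\hbar^{k+l+1})}{(1-q^\delta\hbar^{k+l})(1-q^{\delta-1}\hbar^{k+1})} .
\]
Both $\hbar^k$ and $\hbar^{k+l}$ are a nonnegative power of $\hbar$ times at most $\delta$ of the variables $\zeta_c$. So each of the four monomials has norm at most $\theta_0^\delta$. Hence the Pieri coefficients of all loops are uniformly bounded in $\mathcal W$.

{\it The eigenvalues.} Expanding (\ref{col}) over finite subsets $J,\bar J\subset\Z_{\ge1}$ gives
\begin{equation}\label{kexp}
\kappa_\lambda=\sum_{J,\bar J}(-w)^{|J|-|\bar J|}\,q^{\sum_{c\in J}(c-1)+\sum_{c\in\bar J}c}\prod_{c\in\Z}\chi_c^{g_c},\qquad\chi_c=\bg^{\,a_c}\gamma^{b_c}.
\end{equation}
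The integers $a_c,b_c\ge0$ are determined by $a_c-b_c=|J|-|\bar J|+c$ together with
\[
b_c=\#\{c'\in\bar J\mid c'>c\}\quad(c\ge0),\qquad a_c=\#\{c'\in J\mid c'>-c\}\quad(c\le0).
\]
The exponent of $q$ in (\ref{kexp}) equals $\sum_{c\ge0}b_c+\sum_{c<0}a_c$.

Now multiply the $N$ eigenvalues along a loop and take the coefficient of $(-w)^\nu$. Put $\Xi_c=\bg^{\,\nu+Nc}$ if $\nu+Nc\ge0$, and $\Xi_c=\gamma^{-\nu-Nc}$ otherwise. In each term the product of the $N$ numbers $\chi_c$ is $\Xi_c\hbar^{e_c}$. Here $e_c$ is the smaller of the total $a_c$ and the total $b_c$. So $|e|$ is at most the total exponent of $q$. Since $K|q|<1$, the sum over the subsets converges in $\mathcal W$.

It remains to consider the factors which come from the parts counted by $h$. All $\chi_c$ have modulus at most $1$, and the eigenvalue at the initial state contributes $\prod_c\chi_c^{h_c}$. We have $|\chi_c|\le\max(|\gamma|,|\bg|)^{|a_c-b_c|}$. So the sum of these factors over all $h$ is bounded, uniformly in $J,\bar J$.

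Consequently the coefficient of $(-w)^\nu$ in the diagonal entry is
\begin{equation}\label{diag}
\sum_{\Gamma:\ h\le g}\ \sum_ef_{\Gamma,e}\prod_{c\in\Z}(\Xi_c\hbar^{e_c})^{g_c^\circ},\qquad
\sum_{\Gamma,e}|f_{\Gamma,e}|K^{|e|}<\infty ,
\end{equation}
and the bound is locally uniform in $q$. We multiply by $v^m=v^{|h|+|g^\circ|}$ and sum over $g^\circ$. The contribution of (\ref{word}) to $\mathbf G_\nu(v)$ is
\begin{equation}\label{prod}
\sum_{\Gamma,e}f_{\Gamma,e}\,v^{|h|}\prod_{c\in\Z}\frac1{1-v\,\Xi_c\hbar^{e_c}} .
\end{equation}
The $\Xi_c$ decay geometrically in both directions. Hence (\ref{prod}) converges locally uniformly away from the points listed in Theorem \ref{A}(i), and is meromorphic.

\subsection{Decay at Infinity}

There are $O(\log^2R_0)$ such points of modulus at most $4R_0$. So every interval $[R_0,2R_0]$ with $R_0$ large contains an $R$ such that $\big|1-R|\bg^a\gamma^b|\big|^{-1}=O(\log^2R)$ for all $a,b\ge0$. Let $|v|=R$.

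Only $O(\log R)$ indices $c$ satisfy $R|\Xi_c|>1/2$, and the product over the other indices is bounded. Hence each product in (\ref{prod}) is at most $\exp(O(\log R\,\log\log R))$.

Fix a small $\eta>0$. By (\ref{diag}), the terms with $|e|\ge\eta\log^2R$ have total coefficient $O(K^{-\eta\log^2R})$. Consider a term with $|e|<\eta\log^2R$. At least $c_1\log R$ indices satisfy $|\Xi_c|\ge R^{-1/3}$, where $c_1>0$. At most $3\eta|\log\hbar|\log R$ indices satisfy $\hbar^{e_c}<R^{-1/3}$. So for small $\eta$, at least $\frac12c_1\log R$ factors of the product are $O(R^{-1/3})$. Both groups of terms are therefore $O(\exp(-c_0\log^2R))$. This proves (i).

By (i), the integral of $\mathbf G_\nu(v)v^{-m-1}$ over $|v|=R$ tends to $0$ for every $m\in\Z$. Hence (iii) follows from (ii), (\ref{per}) and the residue theorem.

\subsection{The Residue as a Regularized Trace}

Fix $n,\bar n\ge0$, and put $\nu=n-\bar n$ and $v_0=\bg^{-n}\gamma^{-\bar n}$. Let
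\[
\mathcal O=\prod_{j=1}^N\bB(y\omega_j,\bar y/\omega_j)\Phi_j .
\]
Let $\mathcal O_{\alpha\beta}$ be the coefficient of $y^n\bar y^{\bar n}$ and of our monomial in $X,Y$ in the diagonal entry of $\mathcal O$ at $\bP_{\alpha\beta}$. We define
\[
\Sigma(\rho,\bar\rho)=\sum_{\alpha,\beta}(\bar\rho/\bar p)^{|\alpha|}(\rho/p)^{|\beta|}\,\mathcal O_{\alpha\beta}.
\]

\begin{prop}\label{Sig}
For any $\gamma\ne0$, the series $\Sigma$ converges near the origin and continues meromorphically to $|\rho|,|\bar\rho|<1$. It has poles only where a positive power of $\rho$ or of $\bar\rho$ lies in $\hbar^\Z$. Under the hypotheses of Theorem \ref{A}(ii), the corresponding coefficient of the left-hand side of (\ref{resA}) is $(-1)^{n+\bar n}q^{\bar n}\Sigma(p,\bar p)$.
\end{prop}

\begin{pf}
By linearity we consider one operator (\ref{word}). In (\ref{diag}) we eliminate $g_0^\circ=m-|h|-\sum_{c\ne0}g_c^\circ$. We have $(-w)^\nu v_0^{-m}=(-y)^n(-\bar y/q)^{\bar n}$. So Proposition \ref{basis} gives
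\[
(-1)^{n+\bar n}q^{\bar n}\,\mathcal O_{\alpha\beta}=\sum f_{\Gamma,e}\,v_0^{|h|}\prod_{c\ne0}(v_0\Xi_c\hbar^{e_c})^{g_c^\circ},
\]
summed over the terms with $v_0\Xi_0\hbar^{e_0}=1$ and $h_c\le g_c$ for $c\ne0$. The number $v_0\Xi_c\hbar^{e_c}$ equals $\bar p^{\,c}\hbar^{k_c}$ for $c>0$ and $p^{-c}\hbar^{k_c}$ for $c<0$, with integers $k_c\ge-n-\bar n$. Put $h_\pm=\sum_{c>0}c\,h_{\pm c}$. Summing the geometric series, we get
\begin{equation}\label{Sform}
(-1)^{n+\bar n}q^{\bar n}\,\Sigma(\rho,\bar\rho)=\sum_{\Gamma,\,e:\ v_0\Xi_0\hbar^{e_0}=1}
\frac{f_{\Gamma,e}\,v_0^{|h|}\,(\bar\rho/\bar p)^{h_+}(\rho/p)^{h_-}}{\prod_{c>0}(1-\bar\rho^{\,c}\hbar^{k_c})(1-\rho^c\hbar^{k_{-c}})} .
\end{equation}

Only subsets with $|J|\le n$ and $|\bar J|\le\bar n$ contribute here. For them $\chi_c=O(|\bg|^c)$ and $\chi_{-c}=O(|\gamma|^c)$ for $c\ge0$. A loop changes $h_\pm$ by at most $d_0$. Hence the sum of $|f_{\Gamma,e}|$ over these $e$ is $O(|\bar p|^{h_+}|p|^{h_-})$, locally uniformly in $\gamma\neq0$. So (\ref{Sform}) converges locally uniformly in the bidisc, away from the zeros of the denominators.

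If $s$ is non-resonant, then $v_0\Xi_c\hbar^{e_c}=1$ forces $c=0$. So (\ref{prod}) has at most a simple pole at $v_0$, and the limit in (\ref{resA}) is (\ref{Sform}) at $(p,\bar p)$.
\end{pf}

\begin{prop}\label{cont}
Every basic integral $\mathsf g(\rho)$ continues meromorphically to $|\rho|<1$, with poles only where a positive power of $\rho$ lies in $\hbar^\Z$. In particular $I_n$ is meromorphic for ${\rm Re}(s)>0$ and regular at non-resonant $s$.
\end{prop}

\begin{pf}
The left-hand side of (\ref{one}) is the part of $\Sigma$ with $\bar n=0$, $\alpha=\emptyset$ and $\rho=p$ which comes from the loops creating no positive part. By the estimate for (\ref{Sform}), it is meromorphic in $0<|\gamma|<1$ and regular at the non-resonant points. So the same is true for the coefficients of $T(y)$ in $a_\pm$ and the $y\omega_j$. Up to nonzero constants and powers of $\gamma$, these coefficients are exactly the functions $\mathsf g(\gamma^N)$, and $N$ is arbitrary.
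\end{pf}

\subsection{Evaluation of the Residue}

From now on $s$ is non-resonant and $0<{\rm Re}(s)<N$. By Proposition \ref{cont}, the right-hand side of (\ref{two}) has a value at $\varepsilon=1$. This value and $\Sigma(p,\bar p)$ regularize the trace of $\mathcal O$ in two different bases. The trace itself diverges in general, so their equality needs a proof.

\begin{prop}\label{same}
$\Sigma(p,\bar p)$ equals the corresponding coefficient of (\ref{two}) at $\varepsilon=1$.
\end{prop}

\begin{pf}
For an integer $M\ge0$ consider $\bB(y,\bar y)^M\mathcal O$. This is the operator $\mathcal O$ for $N+M$ sites, the first $M$ of which have $\omega_j=1$ and $X^j=Y^j=0$. Sum its diagonal entries with the factor $\varepsilon^{\rm weight}$, where $\bP_{\alpha\beta}$ is given the weight $|\alpha|+|\beta|$. Take the coefficient of our monomial in $y,\bar y,X,Y$. Call the result $S_M(\varepsilon)$ for the basis $\bP_{\alpha\beta}$, and $S'_M(\varepsilon)$ for the monomial basis.

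We claim that each of them is given, for all $M\ge0$, by a fixed finite sum of terms
\begin{equation}\label{shape}
M^i\varepsilon^ju^k\bar u^l\,F(\varepsilon pu,\varepsilon\bar p\bar u),\qquad u=\gamma^M,\quad\bar u=\bg^M .
\end{equation}
Here $i,j\ge0$ and $k,l\in\Z$. The function $F$ is meromorphic in the bidisc, and holomorphic at $(0,0)$ and at $(p,\bar p)$.

For $S_M$, the coefficients of $(\bg^{-|\alpha|}\gamma^{-|\beta|}\kappa_{\alpha\beta})^M$ which occur are polynomials in $M$ of degree at most $n+\bar n$. Interpolation at $M=0,\dots,n+\bar n$ and Proposition \ref{Sig} give the claim.

For $S'_M$ we use (\ref{two}), the description after (\ref{dens}), and Proposition \ref{cont}. At most $n+\bar n$ of the new sites carry a nonempty alphabet, say $j_1<\dots<j_b\le M$. The basic integrals do not depend on these positions. The entries of $(1-\gamma\sigma_\varepsilon)^{-1}$ are $\gamma^{j-i}/(1-\varepsilon pu)$ for $i\le j$, and have an extra factor $\varepsilon pu$ for $i>j$; likewise for $\bg$. So each term depends on the positions through exponentials with bases in $\gamma^\Z\bg^\Z$. The sum of such a term over $1\le j_1<\dots<j_b\le M$ is a polynomial in $M,u^{\pm1},\bar u^{\pm1}$, for all $M\ge0$. This proves the claim.

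Since $\gamma$ and $\bg$ are multiplicatively independent, the sequences $M^iu^k\bar u^l$ are linearly independent. So in each coefficient of $\varepsilon$ we may regard $M,u,\bar u$ as indeterminates.

Let $\pi,\pi'$ be the projections onto $\cR^{\le L}$ defined by the two bases. The sum of the coefficients of $\varepsilon^0,\dots,\varepsilon^L$ in $S_M-S_M'$ is a coefficient of
\[
\Tr_{\cR^{\le L}}\big((\pi-\pi')\,\bB^M\mathcal O\big).
\]
The map $\pi-\pi'$ kills $\cR^{\le L}$. So this trace is a finite combination of the $\kappa_{\alpha\beta}^M$ with $|\alpha|+|\beta|>L$, with coefficients independent of $M$. It therefore contains only monomials $u^k\bar u^l$ with $k+l>L$.

In (\ref{shape}) each monomial in $u,\bar u$ occurs with finitely many powers of $\varepsilon$. Letting $L\to\infty$, we see that at $\varepsilon=1$ the two sums (\ref{shape}) have the same Laurent expansion in $u,\bar u$. They are thus the same meromorphic function. Now put $M=0$ and $u=\bar u=1$.
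\end{pf}

\begin{pf}[Proof of Theorem \ref{A}{\rm(ii)}]
At $\varepsilon=1$ we have $V+Z=a_++\Omega Z$ and $U+\bar Z=\bar\Omega^T(\bar Z-a_-)$. Using $\bar\Omega\Omega=\hbar^{-1}$, we find
\begin{align*}
Q=&-a_-\cdot\bar\Omega a_+-q^{-1}(1-t)\,\bar Z\cdot Z\\
&-\big(Z^\vee\cdot(\Omega-1)Z+\hbar^{-1}a_-\cdot Z+a_+\cdot Z^\vee\big)\\
&-\big(\bar Z\cdot(\bar\Omega-1)\bar Z^\vee+\bg^{-1}\bar a_-\cdot\bar Z^\vee+\gamma^{-1}\bar a_+\cdot\bar Z\big).
\end{align*}
We compare this with the symbol of $\bar T(\bar y)\,t^d\,T(y)$. The first term gives (\ref{td}). After $Z\to qZ$, the second line gives the integrand of $T(y)$ with $a_-$ replaced by $ta_-$. After $\bar Z\to\bg^{-1}\bar Z^\vee$, the third line gives the integrand of $\bar T(\bar y)$ with $\bar a_+$ replaced by $t\bar a_+$. These two factors $t$ are the ones produced by moving $a_-$ and $\bar a_+$ past $t^d$.

Normal ordering produces one more factor, the contraction of $\Exp[(1-q)\bar Z\cdot\bar\Omega a_+]$ with $\Exp[-(1-q)q^{-1}a_-\cdot Z]$. By (\ref{ccr}) it equals $\Exp[-(1-q)(1-t)q^{-1}\bar Z\cdot Z]$. This is the remaining term of $Q$.

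So (\ref{two}) at $\varepsilon=1$ is the symbol of $\bar T(\bar y)t^dT(y)/\big((p;p)(\bar p;\bar p)\big)$. Propositions \ref{Sig} and \ref{same} now give (\ref{resA}). By (\ref{per}) this accounts for all poles of every $\mathbf G_\nu$.
\end{pf}

The reflection leaves $G_m$ unchanged up to $w\to q/w$. Applying (\ref{resA}) to the reflected data therefore gives the same residue with the two factors in the opposite order. Hence
\begin{equation}\label{comm}
[I_n,\bar I_{\bar n}]=0 .
\end{equation}

\section{Proofs of Theorem \ref{B} and Corollary \ref{Cor}}

In Section 5 we summed over the multiplicities of the parts. Now we sum over the gaps between them. Let $|\gamma|<\hbar$, so that $|\bar p|>1$. Fix $f_j$ and $d_0$ as in (\ref{word}), and take $w$ with $|w\omega_jq^{d_0}|>2$ for all $j$. Put
\[
H_L=(-w)^{-NL}q^{NL(L+1)/2}\,\Tr_{\cR^-}\prod_{j=1}^N\bB(q^{-L}w\omega_j,0)\,\varpi f_j .
\]
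By (\ref{col}), $\kappa_{\emptyset\beta}(y,0)=O(|\bg|^{-|\beta|})$ locally uniformly in $y$. The Pieri coefficients are bounded, and the number of loops is polynomial in $|\beta|$. So the trace converges, and (\ref{one}) is an identity of entire functions of $y$. Note also that
\begin{equation}\label{HI}
\sum_{L\ge0}v^L(-w)^{-NL}q^{NL(L+1)/2}\,T(q^{-L}w)=\sum_{\nu\in\Z}(-w)^\nu\,\mathbf I_\nu(v).
\end{equation}
The coefficients in $w$ can be extracted on one large circle. So it is enough to study $\sum_LH_Lv^L$.

\subsection{Meromorphic Continuation}

Letting $m\to\infty$ in (\ref{row}), we obtain
\begin{equation}\label{rowL}
(-w)^{-L}q^{L(L+1)/2}\,\kappa_{\emptyset\beta}(q^{-L}w,0)=\theta(w)\prod_{i\ge1}\bg^{-\beta_i}\varphi_i(q^{L-\beta_i}/w).
\end{equation}
Let $\beta$ have $R$ nonzero rows, of which $l$ are longer than $L$. Put
\[
\mu=(\beta_1-L,\dots,\beta_l-L),\qquad\delta_l=L-\beta_{l+1},\qquad\delta_i=\beta_i-\beta_{i+1}\quad(l<i\le R).
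\]
Then $\sum_i\delta_i=L$ and $\sum_ii\delta_i=|\beta|-|\mu|$.

A loop $\Gamma$ is now specified by the sets of rows which move. There are $O((R+d_0)^{d_0})$ loops. Fix $\mu$, $R$ and a loop that occurs for them. The allowed gaps are those with $\delta_i\ge h_i$, where $\sum_ih_i$ is bounded in terms of $d_0$, and $h_R\ge1$ if $R>l$. Put $\zeta_i=q^{\delta_i-h_i}$, and use the $\ell^1$-norm on power series in the $\zeta_i$.

Each factor $\psi(\delta,k)$ has $\delta\ge1$, so it is $1+O(\hbar^k)$ in this norm. Each factor $\varphi_i$ with $i>l$ is $1+O(\hbar^i)$, by the choice of $w$. Their denominators are uniformly invertible. Hence the products of all these factors are uniformly bounded.

The remaining factor $\theta(w)\prod_{i\le l}\bg^{L-\beta_i}\varphi_i(q^{L-\beta_i}/w)$ does not depend on the gaps. It is the eigenvalue (\ref{row}) for $l$ variables with $y=w$. By (\ref{col}) it is $O(|\bg|^{-|\mu|})$ along the whole loop, uniformly in $l$. Summing over the gaps, we get
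\begin{equation}\label{prodB}
\sum_{L\ge0}H_Lv^L=\sum_{\mu,R,\Gamma}\sum_ef_e\,v^{|h|}\prod_{i=l}^R\frac1{1-v\,\bar p^{-i}q^{e_i}},
\end{equation}
where the coefficients $f_e=f_e(\mu,R,\Gamma)$ satisfy
\[
\sum_e|f_e|=O\big(|\bar p|^{-|\mu|-\sum_i ih_i}\big)=O\big(|\bar p|^{-(|\mu|+R)/2}\big).
\]
This gives the meromorphic continuation in $v$, with the stated poles.

\subsection{Evaluation of the Residue}

Under the hypothesis of the theorem, a denominator in (\ref{prodB}) vanishes at $v=\bar p^{\,m}$ only for $i=m$ and $e_m=0$. So the limit of $(1-\bar p^{-m}v)\sum_LH_Lv^L$ is computed as follows. We keep the terms with $l\le m\le R$, put $\zeta_m=0$ and $v=\bar p^{\,m}$, and omit the sum over $\delta_m$.

When $\zeta_m=0$, all $\varphi_i$ with $i>m$ become $1$. So do all factors $\psi$ which join a row $i\le m$ to a row $i'>m$. The condition $\delta_m\ge h_m$ disappears. Hence the first $m$ rows and the other rows move independently, and $\mathsf e_k$ acts as $\sum_a\mathsf e_a\otimes\mathsf e_{k-a}$. Restoring the generating functions $\Phi_j$, we find that the limit is a product
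\begin{equation}\label{fact}
\widetilde G_m\cdot\Tr_{\cR^-}\prod_{j=1}^N\bg^{-D}\varpi\Phi_j .
\end{equation}

The factor $\widetilde G_m$ comes from the first $m$ rows. Put $\lambda=(L-\beta_m,\dots,L-\beta_1)$ and compare (\ref{rowL}) with (\ref{row}). We see that $\widetilde G_m$ is the trace (\ref{trace}) at $\bg^{-m}w$, with each geometric series over a gap $\delta_i$ $(l\le i<m)$ replaced by $(1-\bar p^{\,m-i}q^{e_i})^{-1}$.

In $\widetilde G_m$ the partition $\mu$ has at most $m$ rows, so the eigenvalues are $O(|\gamma|^{|\mu|})$ by (\ref{col}). Therefore $\widetilde G_m$ is meromorphic in the whole region $0<|\gamma|<1$. Its poles lie among the points $\bar p^{\,i}q^k=1$ with $1\le i\le m$, $k\ge0$. For $|\bar p|<1$ the geometric series converge, and $\widetilde G_m$ is the symbol of $G_m(\bg^{-m}w)$ by Proposition \ref{trG}. Thus $\widetilde G_m$ is the meromorphic continuation of this symbol.

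The second factor of (\ref{fact}) is (\ref{one}) at $y=0$, with $\gamma$ replaced by $\bg^{-1}$. We divide it by the prefactor of $T^\sharp$ in (\ref{one}), and use
\[
X\cdot\Big(\frac1{1-\sigma/\bg}-\frac1{1-\gamma\sigma}\Big)Y=(1-\hbar)\,a_-\cdot\bar\Omega a_+ .
\]
So the limit for the series (\ref{HI}), with $T^\sharp$ in place of $T$, is
\[
\frac{(p;p)}{(\bar p^{-1};\bar p^{-1})}\Exp[(1-q)\,a_-\cdot\bar\Omega a_+]\,\widetilde G_m .
\]
The symbol of $t^dT$ is (\ref{td}) times $T^\sharp$. This proves (\ref{resB}) and completes the proof of Theorem \ref{B}.~~Q.E.D.

\subsection{Proof of Corollary \ref{Cor}}

On a graded piece $t^d$ is a nonzero scalar, and every linear space of operators is closed. So (i) follows from (\ref{resA}), (\ref{exp}) and (\ref{resB}).

The matrices of $I_n$ and $G_{m,\nu}$ are meromorphic in $0<|\gamma|<1$. Hence the dimensions of $\mathfrak I$, $\mathfrak G$, $\mathfrak I+\mathfrak G$ and $\mathfrak G+\mathfrak G\mathfrak G$ are constant outside a countable set. By (i), the generic dimension of $\mathfrak I+\mathfrak G$ equals both that of $\mathfrak G$ and that of $\mathfrak I$. So $\mathfrak I=\mathfrak G$ outside a countable set.

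By reflection, the $\bar I_n$ also span $\mathfrak G$ for all but countably many $s$ with $0<{\rm Re}(s)<N$. For these $s$, (i) gives $\mathfrak G\mathfrak G=\mathfrak G$, and (\ref{comm}) shows that $\mathfrak G$ is commutative. The first property extends to the half-plane by the constancy of the dimensions. The second extends by analytic continuation.~~Q.E.D.

\appendix
\section{Normal Ordering}

We compare our operators with those of \cite{KS}, where the nonlocal integrals are written for $N\ge3$. The dictionary is $a^j_k=\gamma^{-jk}\beta^j_k$ and $\omega_j=x^{-2\pi_j}$, with $\pi_j=\sqrt{r(r-1)}P_{\bar\epsilon_j}$. Our $\Lambda_j(z)$ is their $\Lambda_j(\gamma^jx^rz)$, and our $F_j(z)$ is the oscillator part of theirs.

{\it Local integrals.} Put $\zeta=z_2/z_1$. In the variables of \cite{KS}, the contraction of $\Lambda_i(z_1)\Lambda_j(z_2)$ multiplied by their kernel $h^*(u_2-u_1)$ is
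\[
x^{-2r/s}\left(\frac{q(1-\zeta)(1-\zeta^{-1})}{(1-q\zeta)(1-q\zeta^{-1})}\right)^{\delta_{ij}}
\Exp\Big[-\frac{(1-q)(1-\hbar^{-1})}{1-p}\big(p^{[i\ge j]}\zeta+p^{[i\le j]}\zeta^{-1}\big)\Big],
\]
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. These are the off-diagonal factors of $d\mu$ and of (\ref{dens}). For ${\rm Re}(s)>N$, placing the argument of $\Lambda_j$ on the circle of radius $|\gamma|^j$ separates the poles as prescribed in \cite{KS}. The diagonal factors are constants, and we obtain
\[
I_n=\frac{x^{rn(n-1)/s}}{n!}\left(\frac{(p;p)(pt;p)}{(q;p)(p/\hbar;p)}\right)^n\mathcal I_n^* .
\]

{\it Nonlocal integrals.} Write $z_a^{(j)}=x^{2u_a^{(j)}}$ and $U_j=\sum_au_a^{(j)}$. The function $\vartheta=\prod_j[U_{j-1}-U_j+\pi_j+u]_r$ has the quasi-periodicity required in the definition of $\mathcal G_m$. The contractions of the screening currents combine with the theta functions of the kernel by
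\[
\frac{(1-\zeta)(\hbar\zeta;q)}{(t\zeta;q)}\,\theta(\zeta^{-1})\theta(\zeta/\hbar)
=-\frac\zeta\hbar\,(\zeta;q)(\zeta^{-1};q)(\hbar\zeta;q)(\hbar\zeta^{-1};q),
\]
\[
\frac{(t\gamma\zeta;q)}{(\gamma\zeta;q)\,\theta(\bg/\zeta)}=\frac1{(\gamma\zeta;q)(\bg/\zeta;q)} .
\]
The first identity applies to the pairs $F_jF_j$ and the second to $F_jF_{j+1}$. For $F_1F_N$ we use the second with $\gamma$ and $\bg$ exchanged.

The zero modes give $z_a^{(j)}$ the exponent
\[
\frac{\pi_j-\pi_{j+1}}r+\frac{r-1}r\big(m+1-2a+m(\delta_{jN}-\delta_{j1})\big).
\]
These powers cancel against the factors $\zeta$ above and the Gaussian prefactors of the functions $[\,\cdot\,]_r$. Hence $\mathcal G_m$ is a nonzero scalar multiple of $G_m(qx^{-2u})$. The Laurent coefficients in $w$ of $\prod_j\theta(w\omega_jx^{2(U_j-U_{j-1})})$ span the $N$-dimensional space of level one theta functions. So the $G_{m,\nu}$ cover every choice of $\vartheta$.

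Finally, replace $r$ by $1-r$ and $\beta^j_k$ by $-\frac{[rk]}{[(r-1)k]}\beta^j_k$, and keep the $\omega_j$. This preserves the form of the commutation relations and of the $\Lambda_j$. It turns $h^*$ into $h$ and $F_j$ into $E_j$. So for ${\rm Re}(r)<1$ all our results apply to $\mathcal I_n$ and $\mathcal G_m^*$, with $(q,t)$ replaced by $(t^{-1},q^{-1})$.

\end{document}
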